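# Optimal variable and size bounds for the logics of communicating transactions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Koutavas, Gazda and Hennessy gave three infinitary modal logics that characterise contextual equivalence of communicating transactions, and proved them equally expressive. We sharpen both statements. If one of two processes never shares more than $w$ running transactions with its environment, then $w+1$ variables characterise their equivalence, and this is optimal for every $w$. Two of the logics remain equally expressive with any fixed number of variables; the third does not. The logics form a strict succinctness hierarchy, with optimal translation overhead $d^{\Theta(d)}$ at modal depth $d$. Finally, contextual equivalence of finite-control networks is EXPTIME-complete, and is polynomial for a fixed number of threads.

## 1. Known results and new results

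The calculus TCCS$^m$ and its contextual equivalence $\cong$ are due to Koutavas, Spaccasassi and Hennessy [KSH]. Koutavas, Gazda and Hennessy [KGH] introduced the logics $\mathcal L_{\rm Hasco}$, $\mathcal L_{\rm Eq}$ and $\mathcal L_{\rm Canco}$. They proved that each characterises $\cong$, and that all three are equally expressive on processes.

Their characterisation uses infinite conjunctions and unboundedly many variables. Their translations Canco $\to$ Hasco $\to$ Eq are polynomial. They observe a large blow-up for Eq $\to$ Canco, but prove no lower bound. They leave open the problem of finding a finite-state class with an algorithm that decides equivalence and produces distinguishing formulas.

To my knowledge, these are still the best results for this calculus. The general nominal logics of [P+] are also infinitary. The algorithms of [MRT, BT] concern systems that store boundedly many names, whereas one transaction can carry unboundedly many.

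We use the following terminology.

* A formula *tests* a variable if that variable occurs in an atom or a commit modality. The fragment $\mathcal L^m$ consists of the formulas that test at most $m$ distinct variables. Variables may be rebound.
* The *size* $|\varphi|$ is the number of nodes in the syntax tree. Two closed formulas are *equivalent* if the same processes satisfy them.
* A process has *width at most $w$* if, in every reachable configuration, at most $w$ running transactions have communicated with the environment.
* A *network with $n$ threads* is a finite process term $\nu\tilde a.(T_1\mid\dots\mid T_n)$ in which no $T_i$ contains parallel composition or restriction. Recursion and restarting transactions are allowed.

**Theorem 1 (optimal characterisation).** Let $w\ge1$.

(a) If $P$ has width at most $w$ and $Q$ is any process, then $P\cong Q$ iff $P$ and $Q$ agree on $\mathcal L^{w+1}_{\rm Hasco}$. If $P$ is also a network, finite formulas suffice.

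(b) There are inequivalent networks with $w$ threads, hence of width at most $w$, that agree on $\mathcal L^{w}_{\rm Eq}$ and on $\mathcal L^{w}_{\rm Hasco}$.

(c) For every $m$, there are inequivalent one-thread networks that agree on $\mathcal L^m_{\rm Canco}$.

**Theorem 2 (equal expressiveness with the same variables).** For every $m$, the fragments $\mathcal L^m_{\rm Eq}$ and $\mathcal L^m_{\rm Hasco}$ are equally expressive. The translations send finite formulas to finite formulas.

**Theorem 3 (optimal translation cost).**

(a) An Eq formula of size $N$ and modal depth $d\ge2$ has Hasco and Canco equivalents of size $N\cdot d^{O(d)}$.

(b) For every $n\ge1$, there is a formula of $\mathcal L^2_{\rm Hasco}$, of size $n+7$ and depth $n+3$, whose Canco equivalents all have size at least the Bell number $B_n$.

(c) For all $n\ge1$ and $r\ge2$, there is an Eq formula of size $O(nr)$ and depth $n+r+3$ whose Hasco equivalents all have size at least $r^n/2^{n+r+2}$.

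Use $B_n=n^{\Theta(n)}$ in (b) and $r=n$ in (c). It follows that the worst-case ratio of output size to input size at depth $d$ is $d^{\Theta(d)}$ for each of Eq $\to$ Hasco, Hasco $\to$ Canco and Eq $\to$ Canco.

In terms of $N$ alone, the last two translations cost exactly $2^{\Theta(N\log N)}$. For Eq $\to$ Hasco, taking $r=3$ places the cost between $2^{\Omega(N)}$ and $2^{O(N\log N)}$. I do not close this last gap.

**Theorem 4 (decision procedure).** Contextual equivalence of networks of total size $N$, with at most $n$ threads each, is decidable in time $N^{O(n)}$. For inequivalent networks, the algorithm returns a finite distinguishing formula of $\mathcal L^{n+1}_{\rm Hasco}$, represented with shared subformulas. With $n$ unrestricted, the problem is EXPTIME-complete.

## 2. Preliminaries

### 2.1 The calculus and its logics

We use the well-formed processes and the semantics of [KGH, Figures 1, 4 and 5]. The transaction names of an initial process are internal.

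The calculus adds three forms to CCS: the command $\mathsf{co}$, running transactions $[\![P\rhd_kQ]\!]$, and dormant transactions $[\![P\blacktriangleright Q]\!]$. Here $P$ is the *default* and $Q$ the *alternative*. Components with the same name $k$ form one transaction. In summary:

* Recursion unfolds silently. A dormant transaction starts silently, with a fresh name.
* Defaults perform CCS actions. Outside a transaction, a sum $S$ with summand $a.P$ may perform $a$ transactionally and become $[\![P\mid\mathsf{co}\rhd_kS]\!]$.
* When two transactions synchronise, they merge.
* A transaction may abort at any time. All its components then become their alternatives.
* A transaction may commit when all its defaults have a top-level $\mathsf{co}$. The components then become their defaults, with those commands replaced by $\mathbf 0$.

In particular, a transaction that reads a free *token* $\bar t.\mathbf 0$ absorbs it. An abort returns the token, and a commit consumes it. Where we omit the names of running transactions, they are distinct.

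A configuration $\langle E;H\bullet P\rangle$ has a history $H$, with one name for each past visible step. Each such name is tentative, committed or aborted. The equivalence $E$ records renamings and merges. Initially both are empty.

Steps are labelled $\tau$ or $k(a)$, with $k$ fresh. Commits and aborts are $\tau$-steps. A $k(a)$-step is either *real*, performed by the process, or a *dummy*. A dummy step is always available: it leaves the process unchanged and records $k$ as aborted. We write $\Rightarrow$ for a possibly empty sequence of $\tau$-steps.

All three logics have negation, arbitrary conjunction, and weak modalities $\langle\tau\rangle$ and $\langle x(a)\rangle$. The latter binds $x$ to the fresh name. We write $\langle a\rangle$ when the variable is not tested. The logics differ as follows.

* **Hasco** has atoms $\mathsf{Hasco}(x)$, meaning that $x$ has committed.
* **Eq** has atoms $x=_{\rm co}y$, meaning that $x$ and $y$ committed in one transaction. It expresses $\mathsf{Hasco}(x)$ as $x=_{\rm co}x$.
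* **Canco** has no atoms, but has weak modalities $\langle\mathsf{co}(K)\rangle$. In its semantics, the commit of a transaction whose set $K$ of history names is nonempty is labelled $\mathsf{co}(K)$ instead of $\tau$.

Our formulas contain no name constants. In a finite formula evaluated at a process, an atom or commit modality containing a constant would simply be false.

A *Hasco-bisimulation* relates only configurations with the same committed names, and matches weak transitions in both directions whenever the label is fresh for both sides. We use the following published result.

**Fact** [KGH, Theorem 3.10 and Proposition 4.4]. $P\cong Q$ iff their initial configurations are related by a Hasco-bisimulation. In that case they satisfy the same Hasco formulas.

### 2.2 Replacing histories by registers

Fix a finite set $X$ of variables. An *$X$-state* is a pair $(P,\rho)$, where each $\rho(x)$ is a transaction name of $P$, the symbol $\dagger$, or a *stamp*. We identify states up to bijective renaming of names and stamps. Initially $\rho$ is constantly $\dagger$.

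Every step of $P$ updates $\rho$. Renamings and merges are applied to it. An abort replaces the transaction's name by $\dagger$, and a commit replaces it by an unused stamp.

A real step labelled $x(a)$ also assigns the acting transaction to $x$. A dummy $x(a)$-step only assigns $\dagger$ to $x$. Steps labelled $a$ are the same, without the assignment.

The atom $\mathsf{Hasco}(x)$ holds if $\rho(x)$ is a stamp. The atom $x=_{\rm co}y$ holds if $\rho(x)$ and $\rho(y)$ are the same stamp. For Hasco formulas, we may therefore identify all stamps with one symbol $\checkmark$.

Let $C$ be a reachable configuration, and $\eta$ a partial map from $X$ to its history names. Let $C^\eta$ be the $X$-state with the same process, in which the value of $x$ is:

* the running transaction containing $\eta(x)$, if $\eta(x)$ is tentative;
* the $E$-class of $\eta(x)$, regarded as a stamp, if $\eta(x)$ is committed;
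* $\dagger$ otherwise.

**Lemma 5.** The $\tau$-successors of $C^\eta$ are exactly the states $D^\eta$ with $C\xrightarrow{\tau}D$. For any external name $k$ fresh for $C$, its $x(a)$-successors and $a$-successors are exactly the states $D^{\eta[x\mapsto k]}$ and $D^\eta$, respectively, with $C\xrightarrow{k(a)}D$. Consequently, Hasco and Eq formulas that test only variables in $X$ can be evaluated on $X$-states.

*Proof.* Reachable configurations satisfy the following invariant. Each $E$-class contains at most one name of the process. If it contains one, its history names are all tentative. Otherwise they are all committed or all aborted.

Indeed, a transactional action joins the classes of the participating transactions, and replaces their names throughout the process by one fresh name. A commit or abort removes a name from the process and marks its whole class. Starting a transaction, or taking a dummy step, uses a fresh name. In particular, a finished class never changes.

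These are precisely the stated updates of $\rho$, and they do not depend on the choice of $k$. The last assertion follows by induction on formulas. The cofinite quantification over $k$ in [KGH] is harmless, since all fresh names give the same states. ∎

The same argument applies to a finite Canco formula whose bound variables are distinct and all belong to $X$. Every history name is then held by exactly one variable. A commit of $k$ is labelled $\mathsf{co}(\rho^{-1}(k))$ when this set is nonempty.

**Lemma 6.** A network of size $N$ with $n$ threads has width at most $n$. After identifying stamps and discarding parallel $\mathbf 0$ components, it has at most $N^{O(n)}(n+2)^{|X|}$ reachable $X$-states.

*Proof.* Discarding these components changes no transitions. Close each subterm of a thread by substituting the enclosing recursive definitions for its free variables. Together with $\mathbf 0$, this gives a set of at most $N+1$ terms.

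By inspection of the rules, each thread always has one of the forms $S$, $[\![S\rhd_kS']\!]$ or $[\![S\mid\mathsf{co}\rhd_kS']\!]$, with $S,S'$ in this set. Thus at most $n$ transactions are running. Up to renaming, each thread has at most $3n(N+1)^2$ possibilities, and each variable has at most $n+2$. ∎

## 3. Proof of Theorem 1

### (a) $w+1$ variables suffice

One direction is the Fact. For the other, fix $X$ with $|X|=w+1$. Let $\sim$ be weak bisimilarity on $X$-states, preserving the atoms $\mathsf{Hasco}(x)$.

Suppose $P$ and $Q$ agree on $\mathcal L^{w+1}_{\rm Hasco}$. Their initial $X$-states then also agree on open formulas, since free occurrences of atoms are false there. By the infinitary Hennessy–Milner theorem [M], these states are related by $\sim$. We construct a Hasco-bisimulation.

Call a history name *dead* in $C$ if it is committed in no configuration reachable from $C$. Call two names *tied* in $C$ if, in every configuration reachable from $C$, both or neither are committed. Being committed, dead or tied persists along transitions. Moreover:

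> $(*)$ If $C^\eta\sim D^\eta$, then $\eta(x)$ is committed, dead, or tied to $\eta(y)$ in $C$ iff the same holds in $D$.

To see this, match any run from either side using only the labels $\tau$ and $a$. These labels leave $\eta$ unchanged, and the end states agree on atoms.

Suppose $C,D$ have the same history names. Say that $\eta$ *covers* $(C,D)$ if every history name is committed in both, dead in both, or tied in both to the same name in the range of $\eta$. Put $C\mathrel{\mathcal R}D$ if some covering $\eta$ satisfies $C^\eta\sim D^\eta$.

The initial configurations are related, using the empty map. Related configurations have the same committed names, by covering and $(*)$.

The key point is that *one variable is always spare*: for some $x$, the restriction of $\eta$ to $X\setminus\{x\}$ still covers $(C,D)$. This is clear if $\eta$ is not total. Otherwise the width bound gives one of two cases.

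1. Some $\eta(x)$ is committed or aborted in $C$. By $(*)$, it is committed in both configurations or dead in both. The same then holds for every name tied to it in both.
2. For some $x\ne y$, the names $\eta(x)$ and $\eta(y)$ lie in one running transaction of $C$. They are tied in $C$, and hence in $D$ by $(*)$. Every name covered through $x$ is therefore covered through $y$.

Now match a weak $\tau$-transition using $C^\eta\sim D^\eta$, keeping $\eta$. To match a weak $k(a)$-transition with $k$ fresh for both sides, regard it as an $x(a)$-transition for a spare variable $x$. Match it using $\sim$, and lift the answer with the same $k$ by Lemma 5.

The map $\eta[x\mapsto k]$ covers the resulting pair. Old names are covered by persistence, and $k$ is tied to itself. Both arguments apply to challenges from either side. Thus $\mathcal R$ is a Hasco-bisimulation, and $P\cong Q$.

**Finite formulas.** Let $P$ be a network. We use the standard one-sided finiteness argument (cf. [vG]). Write $\equiv$ for agreement on finite Hasco formulas testing only variables in $X$.

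Suppose $s\equiv t$, with $s$ reachable from $P$. By Lemma 6, $s$ has finitely many weak $\alpha$-successors $s_1,\dots,s_q$. Every weak $\alpha$-successor $t'$ of $t$ is $\equiv$ to some $s_i$. Otherwise, choose $\varphi_i$ true at $t'$ and false at $s_i$; then $\langle\alpha\rangle\bigwedge_i\varphi_i$ separates $t$ from $s$.

Conversely, given $s_i$, choose a finite $\chi$ true at $s_i$ and false at every $s_j\not\equiv s_i$. Some weak $\alpha$-successor $t'$ of $t$ satisfies $\chi$. It is $\equiv$ to some $s_j$, and hence to $s_i$. So $s\equiv t$ implies $s\sim t$, and the construction above applies. ∎

### (b) $w$ variables do not suffice

We hide a parity change in an unobserved thread, in the spirit of Cai, Fürer and Immerman [CFI]. For bits $b,p$, define

$$
\begin{aligned}
O_i^p&=\bar\ell_{i,p}.\mathsf{co}\quad(i<w),\qquad O_w^0=\mathsf{co},\qquad O_w^1=\mathbf 0,\\
A_i^b&=\textstyle\sum_p\ell_{i-1,p}.O_i^{p\oplus b}\quad(1<i\le w),\\
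A_1^b&=\textstyle\sum_p(\tau.O_1^p+e.O_1^p)+c.O_1^b+\underline{c.O_1^{1\oplus b}},\\
T_i&=\mathsf{rec}\,Y.[\![\textstyle\sum_b(\tau.A_i^b+a_i.A_i^b)\blacktriangleright Y]\!].
\end{aligned}
$$

Let $P_w=\nu\tilde\ell.(T_1\mid\dots\mid T_w)$. Let $Q_w$ be the same network without the underlined summand. We regard $A_1^0$ and $A_1^1$ as distinct control locations in both.

Thread $i>1$ can move beyond $A_i^b$ only by merging with threads $1,\dots,i-1$, and an abort resets all merged threads together. Hence, while thread 1 is at $A_1^b$, no threads are merged and none is beyond its $A$-location. Also, every commit involves all $w$ threads, requires thread $w$ to be at $O_w^0$, and leaves only $\mathbf 0$ components.

**The networks are inequivalent.** Put $\mathrm{All}=\bigwedge_{i=0}^w\mathsf{Hasco}(x_i)$, and consider

$$\langle x_1(a_1)\rangle\cdots\langle x_w(a_w)\rangle\bigl(\langle x_0(e)\rangle\mathrm{All}\wedge\neg\langle x_0(c)\rangle\mathrm{All}\bigr).$$

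This fails in $P_w$, where $c$ and $e$ always have the same successors.

In $Q_w$, use the actions $a_i$ to reach $A_1^1,A_2^0,\dots,A_w^0$. The action $e$ can lead to $O_1^0$ and then to a commit of everything. To obtain All using $c$, no thread may abort and $c$ must be real. But then thread 1 moves to $O_1^1$, and thread $w$ cannot reach $O_w^0$. So $Q_w$ satisfies the formula.

**They agree on $w$ variables.** Fix $|X|=w$. For $\delta\in\{0,1\}^w$ of even parity, let $f_\delta$ replace

$$A_i^b\mapsto A_i^{b\oplus\delta_i},\qquad O_i^p\mapsto O_i^{p\oplus\delta_1\oplus\dots\oplus\delta_i},$$

leaving everything else, including the valuation, unchanged. This involution respects the synchronisations and fixes $O_w^p$. It therefore preserves and reflects all steps that do not use the underlined summand.

Relate each reachable $X$-state $s$ of $P_w$ to $f_\delta(s)$, read with the definitions of $Q_w$, for every even $\delta$. Related states agree on Eq atoms. It remains to match an underlined step $s\to s'$.

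If its label is $c$, then $Q_w$ takes a dummy step and the appropriate $\tau$-summand of thread 1. It reaches $f_\delta(s')$.

If its label is $x(c)$, choose a thread $j$ to which none of the other $w-1$ variables points. If thread $j$ is at an $A$-location, $Q_w$ aborts it, restarts it, and silently chooses the opposite bit. Otherwise it leaves that thread alone. No variable other than $x$ is affected. Then $Q_w$ performs its real $x(c)$-step, overwriting $x$.

If $j=1$, the result is $f_\delta(s')$. If $j>1$, it is $f_{\delta'}(s')$, where $\delta'$ is $\delta$ with coordinates $1$ and $j$ flipped. This vector also has even parity.

The relation is thus a weak bisimulation preserving Eq atoms. By Lemma 5, the networks agree on $\mathcal L^w_{\rm Eq}$, and hence on $\mathcal L^w_{\rm Hasco}$. ∎

### (c) Canco has no such bound

Compare $[\![a^{m+1}.\mathsf{co}\rhd\mathbf 0]\!]$, which has $m+1$ successive $a$-prefixes, with $\mathbf 0$. The one-variable formula $\langle a\rangle^m\langle x(a)\rangle\mathsf{Hasco}(x)$ separates them.

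Any commit on either side involves exactly $m+1$ history names. So a commit modality with at most $m$ variables is false at every reachable configuration. The other modalities can always be taken, by idling or by a dummy step. By induction, each formula of $\mathcal L^m_{\rm Canco}$ has one truth value on all these configurations, under all assignments. ∎

## 4. Proofs of Theorems 2 and 3(a)

Only the translation from Eq needs proof. We adapt the simultaneous-commit guard of [KGH, Figure 6]. Their route through Canco tests every bound variable, which is unavoidable in the example just given. We therefore translate directly.

Let $X$ contain the tested variables. A *record* is a pair $\kappa=(\theta,U)$, where $\theta$ is a partial equivalence on $X$ and $U\subseteq X$ is disjoint from its domain. A state *fits* $\kappa$ if its relation $=_{\rm co}$ is $\theta$, and $U$ contains every variable pointing to a running transaction.

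For nonempty $A\subseteq U$, put $\kappa+A=(\theta\cup A^2,\,U\setminus A)$. Let $\kappa\cdot x(a)$ result from deleting the pairs involving $x$ from $\theta$ and adding $x$ to $U$. Put $\kappa\cdot a=\kappa$. Abbreviate

$$
\mathrm{Un}_\kappa=\bigwedge_{x\in U}\neg\mathsf{Hasco}(x),\qquad
\mathrm{Co}_A=\bigwedge_{x\in A}\mathsf{Hasco}(x),\qquad
\mathrm{Tie}_A=[\tau]\bigwedge_{x,y\in A}\bigl(\mathsf{Hasco}(x)\leftrightarrow\mathsf{Hasco}(y)\bigr).
$$

For a family of formulas $\psi=(\psi_\kappa)$, define by recursion on $|U|$

$$
D_\kappa\psi=\langle\tau\rangle(\mathrm{Un}_\kappa\wedge\psi_\kappa)\ \vee
\bigvee_{\emptyset\ne A\subseteq U}\langle\tau\rangle\Bigl(\mathrm{Un}_\kappa\wedge\mathrm{Tie}_A\wedge\langle\tau\rangle\bigl(\mathrm{Co}_A\wedge\mathrm{Un}_{\kappa+A}\wedge D_{\kappa+A}\psi\bigr)\Bigr).
$$

**Lemma 7.** Suppose $s$ fits $\kappa$.

1. If $s\models D_\kappa\psi$, then $s\Rightarrow s'$ for some $s'$ that fits a record $\kappa'$ and satisfies $\psi_{\kappa'}$.
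2. If $s\Rightarrow s'$, and $s'\models\psi_{\kappa'}$ for every $\kappa'$ that $s'$ fits, then $s\models D_\kappa\psi$.

*Proof.* Use induction on $|U|$. Only variables in $U$ can become committed during silent steps.

For (1), a silent run ending in $\mathrm{Un}_\kappa$ still fits $\kappa$. This handles the first disjunct. The disjunct for $A$ gives $s\Rightarrow s_1\Rightarrow s_2$, where $s_1$ fits $\kappa$ and exactly the variables in $A$ commit between $s_1$ and $s_2$. By $\mathrm{Tie}_A$, they do so in a single step. Thus $s_2$ fits $\kappa+A$, and induction applies.

For (2), if no variable commits on the run, use the first disjunct. Otherwise let $s_1\to s_2$ be the first step that commits variables, and let $A$ be their set. They have the same value in $s_1$, and hence in all its silent descendants. So $s_1\models\mathrm{Un}_\kappa\wedge\mathrm{Tie}_A$. The state $s_2$ fits $\kappa+A$, and induction gives the disjunct for $A$. ∎

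Define $\hat\varphi_\kappa$ to commute with Boolean connectives. Translate $x=_{\rm co}y$ to true if $(x,y)\in\theta$, and to false otherwise. For the modalities, with $\alpha$ of the form $x(a)$ or $a$, put

$$
\widehat{\langle\tau\rangle\varphi}_\kappa=D_\kappa\hat\varphi,\qquad
\widehat{\langle\alpha\rangle\varphi}_\kappa=D_\kappa\chi,
\quad\text{where }\chi_\lambda=\langle\alpha\rangle\bigl(\mathrm{Un}_{\lambda\cdot\alpha}\wedge D_{\lambda\cdot\alpha}\hat\varphi\bigr).
$$

We show by induction that $\varphi$ and $\hat\varphi_\kappa$ agree at every state fitting $\kappa$. Atoms and Boolean connectives are immediate, and $\langle\tau\rangle$ is Lemma 7.

For $\langle\alpha\rangle$, note that a weak $\alpha$-transition from a state fitting $\lambda$ to a state satisfying $\mathrm{Un}_{\lambda\cdot\alpha}$ ends in a state fitting $\lambda\cdot\alpha$. Two uses of Lemma 7(1) then show that the translation implies $\langle\alpha\rangle\varphi$.

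Conversely, split a run witnessing $\langle\alpha\rangle\varphi$ at its single $\alpha$-step. That step commits nothing, so it takes a state fitting $\lambda$ to one that fits $\lambda\cdot\alpha$ and satisfies $\mathrm{Un}_{\lambda\cdot\alpha}$. Apply Lemma 7(2) to the two silent parts.

Initial states fit $(\emptyset,\emptyset)$. The translation tests only variables in $X$ and preserves finiteness. This proves Theorem 2.

**Size.** A recursive call is determined by its place in the translation of $\varphi$ and by the list of sets $A$ chosen on the way. Each set is tagged with the operator $D$ that chose it, and a branch has at most $2d$ such operators.

Each of the at most $d$ binders on the branch adds one variable to $U$, and that addition is consumed by at most one set. So the list is determined by specifying, for each binder, an operator and a list position, or neither. There are at most $(2d^2+1)^d$ lists. Charge the $O(d^2)$ guard symbols of each disjunct to the call it contains. The total size is $N\cdot d^{O(d)}$.

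For Canco, rename the bound variables apart and put them all in $X$. Omit the guard in $\chi_\lambda$, and use

$$D_\kappa\psi=\langle\tau\rangle\psi_\kappa\vee\bigvee_{\emptyset\ne A\subseteq U}\langle\mathsf{co}(A)\rangle D_{\kappa+A}\psi.$$

This is essentially the translation of [KGH]. Its modalities enforce exactly what the guards enforced, so the same correctness proof and count apply. This proves Theorem 3(a). ∎

## 5. Proof of Theorem 3(b)

Take

$$\Phi_n=\langle a_1\rangle\cdots\langle a_n\rangle\langle y(u)\rangle\langle z(v)\rangle\bigl(\langle\tau\rangle\mathsf{Hasco}(y)\wedge\langle\tau\rangle\mathsf{Hasco}(z)\bigr).$$

For each partition $\pi$ of $\{1,\dots,n\}$, we build two processes that a Canco formula can separate only by listing the blocks of $\pi$ along one branch.

For a block $B=\{i_1<\dots<i_s\}$, let

$$G_B=[\![a_{i_1}.\cdots.a_{i_s}.(\mathsf{co}\mid\bar t_B\mid\bar t_B)\rhd\mathbf 0]\!].$$

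Let $\tilde t$ be a sequence of prefixes containing each $t_B$ once. For $q\in\{1,2\}$, put

$$
P_\pi^q=\nu\tilde t,h,\ell.\Bigl(\prod_{B\in\pi}G_B\ \Big|\ [\![\tilde t.h.u.\ell.\mathsf{co}\rhd\mathbf 0]\!]\ \Big|\ [\![\tilde t.h.v.\ell.\mathsf{co}\rhd\mathbf 0]\!]\ \Big|\ \bar\ell\ \Big|\ \underbrace{\bar h\mid\dots\mid\bar h}_{q}\Bigr).
$$

Call the two transactions beginning with $\tilde t$ the *collectors*.

We have $P^2_\pi\models\Phi_n$. Perform $a_1,\dots,a_n$, commit every block, and advance both collectors through $u$ and $v$. Either collector can now take $\bar\ell$ and commit.

In contrast, $P^1_\pi\not\models\Phi_n$. Both $u$ and $v$ would have to be real, with neither collector aborted, and this needs two $h$-tokens.

Call a state *inert* if no run from it contains a commit. All inert states satisfy the same Canco formulas, by the induction used for Theorem 1(c).

**Lemma 8.** Suppose a run of $P^2_\pi$ reaches a state in which only one $h$-token is free and a collector can take it. Then either the state is inert, or the commits so far are exactly one separate commit of each block.

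*Proof.* The other collector holds or has consumed the other $h$-token. So both collectors have read a token from every block.

If the other collector has committed, then every block has committed and $\bar\ell$ is consumed. The state is inert.

Otherwise both collectors are running. Suppose some block was uncommitted when its first token was read. It merged with that collector, was therefore still uncommitted when its second token was read, and merged with the other collector too. Both collectors and all uncommitted blocks now form one transaction. It cannot commit, since it needs two $\ell$-tokens, and its abort leaves only output tokens on restricted channels. Again the state is inert.

In the remaining case, each block committed before any of its tokens was read, and hence committed alone. Nothing else has committed. ∎

Let $\psi$ be a finite Canco formula equivalent to $\Phi_n$, with its bound variables renamed apart. The *colour* of an occurrence of $\langle\mathsf{co}(K)\rangle$ is the set of indices $i$ such that some variable in $K$ is bound by an $a_i$-modality.

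Call such an occurrence a *$\pi$-node* if the colours on the path from the root to it, inclusive, are exactly the blocks of $\pi$. An occurrence is a $\pi$-node for at most one partition. It therefore suffices to find a $\pi$-node for every $\pi$.

Pair each state of $P^2_\pi$ that has a free $h$-token with the state obtained by deleting that token. Steps of paired states correspond exactly, except for a step taking the last free $h$-token of $P^2_\pi$.

The formula $\psi$ distinguishes the initial pair. Descend through $\psi$, keeping a pair distinguished by the current subformula. At a Boolean connective, choose a distinguishing argument. At a modality, take a witnessing run on the side where it holds. If the run can be copied on the other side, the argument of the modality distinguishes the resulting pair, and we continue.

Since $\psi$ is finite and has no atoms, eventually a run cannot be copied. Let $s$ be its state just before the first step that cannot be copied. Lemma 8 applies to $s$.

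If $s$ were inert, its partner would be inert too, and the rest of the run would contain no commit. The partner could complete the same weak transition by idling or by a dummy step. Both end states would be inert, so both sides would satisfy the current formula, a contradiction.

Hence the commits before $s$ are exactly the separate commits of the blocks. Each corresponds to a commit modality on the path followed, whose colour is that block. The last of them is a $\pi$-node. Thus $|\psi|\ge B_n$. ∎

## 6. Proof of Theorem 3(c)

The aim is to make a Hasco formula remember which transactions committed together. There is an obstacle: a formula can store information by choosing which variables to bind to real actions and which to dummies. We neutralise this by splitting a secret into additive shares, one for each initial action. We then apply the fooling-set argument for set inclusion from communication complexity (see [KN]).

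### The processes

Put $m=n+r$. The *participants* are the *workers* $I=\{1,\dots,n\}$ and the *hubs* $J=\{n+1,\dots,m\}$.

A *table* is a function $Z$ from $J^I$ to subsets of $J^I$. It is *good* if $V\in Z(V)$ for every $V\in J^I$, and *bad* otherwise. Let $G$ be a cyclic group with one more element than there are bad tables.

Participant $i$ is $[\![\sum_{g\in G}a_i.W_{i,g}\rhd\mathbf 0]\!]$, where

$$
\begin{aligned}
W_{i,g}&=p_i.\mathsf{co}+\textstyle\sum_{j\in J}\bar h_j.(\mathsf{co}\mid\bar t_{i,g,j})&&(i\in I),\\
W_{j,g}&=\mathsf{rec}\,Y.\bigl(p_j.\mathsf{co}+h_j.Y+\tau.(\mathsf{co}\mid\bar t_{j,g,j})\bigr)&&(j\in J).
\end{aligned}
$$

A real $a_i$-step *opens* participant $i$ and chooses its *share* $g$. For $S\subseteq J^I$, define the *leaf*

$$F(S)=c.\mathsf{co}+\sum_{V\in S}e.\sum_{i\in I}b_{i,V(i)}.\mathsf{co}.$$

Given a map $f$ from $G$ to tables, the *controller* is $[\![R_f\rhd\mathbf 0]\!]$, where

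$$R_f=p_0.\mathsf{co}+\sum_{g_1,j_1}t_{1,g_1,j_1}.\cdots\sum_{g_m,j_m}t_{m,g_m,j_m}.F\bigl(f(g_1+\dots+g_m)(j_1,\dots,j_n)\bigr).$$

Let $P_f$ be the parallel composition of the participants and the controller, with all $h$- and $t$-channels restricted.

### The formula

Write $\mathrm{can}(a)=\langle y(a)\rangle(y=_{\rm co}y)$. Put

$$
\begin{aligned}
\Psi&=[\tau]\Bigl(\bigl(\mathrm{can}(c)\wedge\textstyle\bigwedge_{i=1}^m x_i=_{\rm co}x_i\bigr)\to\langle e\rangle\bigwedge_{i\in I,\,j\in J}\bigl(x_i=_{\rm co}x_j\to\mathrm{can}(b_{i,j})\bigr)\Bigr),\\
\Phi&=\langle x_1(a_1)\rangle\cdots\langle x_m(a_m)\rangle\Bigl(\Psi\wedge\textstyle\bigwedge_{i=0}^m\mathrm{can}(p_i)\Bigr).
\end{aligned}
$$

This formula has size $O(nr)$ and depth $m+3$.

**Lemma 9.** $P_f\models\Phi$ iff the range of $f$ contains a good table.

*Proof.* After the first $m$ modalities, the conjuncts $\mathrm{can}(p_i)$ say exactly that the controller is untouched and that each participant is at some $W_{i,g_i}$, up to unfolding. In that case $x_i$ points to participant $i$. Every choice of shares is possible. Put $Z=f(\sum_i g_i)$. We show that $\Psi$ holds at such a state iff $Z$ is good.

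Consider a silent descendant satisfying the premise of $\Psi$. Each worker $i$ has joined one hub $V(i)$ and committed with it. No participant merged with the controller, since the controller cannot commit silently. Therefore, for $i\in I$ and $j\in J$, the atom $x_i=_{\rm co}x_j$ holds iff $V(i)=j$. Every $V\in J^I$ arises in some such descendant.

By $\mathrm{can}(c)$, the controller has not aborted. It has reached or can silently reach $F(Z(V))$, and can reach no other leaf. The conclusion of $\Psi$ requires a real $e$-step after which every $b_{i,V(i)}$ is offered. This is possible exactly when $V\in Z(V)$. ∎

For $T,S\subseteq J^I$, let $Z_{T,S}(V)$ be $S$ if $V\in T$, and $J^I$ otherwise. This table is good iff $T\subseteq S$.

Choose $f_0$ taking only bad values and mapping $G\setminus\{0\}$ onto all bad tables. Let $f_T$ agree with $f_0$, except that $f_T(0)=Z_{T,T}$. By Lemma 9, $\Phi$ holds in every $P_{f_T}$ and fails in $P_{f_0}$.

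### What a Hasco formula can remember

Let $\psi$ be a finite Hasco formula equivalent to $\Phi$. Rename its bound variables apart, including the untested ones, and let $X$ contain them all. Insert $\langle\tau\rangle$ after every action modality. The new size is $L\le2|\psi|$. We may now read $\langle x(a)\rangle$ as silent steps followed by one final $x(a)$-step.

Until the controller reaches a leaf, a state is described by $f$, the shares chosen, and a *skeleton*. The skeleton consists of all remaining data: control locations, hub choices, locations of tokens, grouping into transactions, and the valuation.

The possible steps between skeletons do not depend on $f$ or on the shares. This is because each participant offers at most one token, and the controller accepts it whatever its share.

Call a state *early* if some participant has never been opened. Call it *middle* if all have been opened and the controller has not reached a leaf. A middle state has a table $f(\sum_i g_i)$. It also has a *binding* $\beta:\{1,\dots,m\}\to X$, recording the variable bound when each participant was opened.

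Consider the moment at which the controller reaches a leaf $F(S)$. All tokens have been read. So each participant has either committed, or is merged with the controller and ready to commit. No real $p_i$-step has occurred, since any such step prevents reaching a leaf. Hence every variable outside the range of $\beta$ has value $\dagger$. If the controller later aborts, no further real visible step is possible.

For Hasco formulas, this state therefore behaves exactly like

$$\bigl([\![F(S)\rhd_k\mathbf 0]\!],\ \rho_{\beta,A}\bigr).$$

Here $A$ is the set of committed participants. The valuation $\rho_{\beta,A}$ sends $\beta(i)$ to $\checkmark$ for $i\in A$, sends the other $\beta(i)$ to $k$, and sends all remaining variables to $\dagger$.

Let $\mathrm{sig}_\beta(S)$ be the set of pairs $(A,\chi)$ such that $A\subseteq\{1,\dots,m\}$ and the displayed state satisfies the subformula $\chi$ of $\psi$. There are at most $2^{2^mL}$ possible signatures.

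**Lemma 10.** Take two middle states with the same skeleton and binding $\beta$, and with tables $Z,Z'$. Suppose $\mathrm{sig}_\beta(Z(V))=\mathrm{sig}_\beta(Z'(V))$ for every $V$. Then they agree on every subformula $\chi$ of $\psi$ that binds no variable in the range of $\beta$.

*Proof.* Use induction on $\chi$. Atoms and Boolean connectives are immediate. For a modality, take a witnessing run on either side.

If the run stays among middle states, copy its skeleton steps on the other side and use induction.

Otherwise it reaches a leaf. All steps up to that point are silent, since a visible step can only be last and a leaf is entered silently. Thus $\chi$ itself holds on arrival at the leaf. Copy these silent steps on the other side. The two runs arrive at $F(Z(V))$ and $F(Z'(V))$, with the same $V$ and $A$. Equality of signatures shows that $\chi$ holds at the second leaf, and hence at the start of the copied run. ∎

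### Counting

Fix $T$. The formula $\psi$ distinguishes $P_{f_T}$ from $P_{f_0}$. Descend through it as in Section 5, keeping two early states with the same skeleton and shares.

Such states agree on atoms, and a run that stays early can be copied. So the descent reaches a distinguishing subformula $\langle x(a_i)\rangle\chi_T$ whose witnessing run ends by opening the last participant. Let $\sigma_T$ and $\beta_T$ be the resulting skeleton and binding. The formula $\chi_T$ binds no variable in the range of $\beta_T$.

By varying only the last share, either side can reach $\sigma_T$ with any bad table. If the witness had a bad table, Lemma 10 with $Z=Z'$ would give a witness on the other side. So the witness lies on the $f_T$ side and has table $Z_{T,T}$. Consequently, at skeleton $\sigma_T$:

> $\chi_T$ holds with table $Z_{T,T}$ and fails with every bad table.

We claim that $T\mapsto(\beta_T,\mathrm{sig}_{\beta_T}(T))$ is injective. Suppose $T$ and $T'$ have the same image. If $Z_{T,T'}$ were bad, Lemma 10 applied to $Z_{T,T}$ and $Z_{T,T'}$ would contradict the statement above. So $T\subseteq T'$. By symmetry, $T=T'$.

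There are $2^{r^n}$ sets $T$ and at most $L^m$ bindings. Hence

$$2^{r^n}\le L^m\,2^{2^mL}\le2^{2^{m+1}L}.$$

The original formula therefore has size at least $L/2\ge r^n/2^{m+2}$. ∎

## 7. Proof of Theorem 4

**Algorithm.** Take $|X|=n+1$. By Lemma 6, the two networks have $N^{O(n)}$ reachable $X$-states. Actions absent from both networks have only dummy steps, so one representative of them suffices. Construct the two finite transition systems and their weak transitions. By Theorem 1(a) and Lemma 5, the networks are equivalent iff their initial states are related by $\sim$.

Compute $\sim$ by successively deleting pairs, recording distinguishing formulas in the manner of Cleaveland [C]. First delete the pairs that disagree on an atom, and record that atom or its negation.

Next, delete $(s,t)$ whenever some weak $\alpha$-successor $s'$ of $s$ is already separated from every weak $\alpha$-successor $t'$ of $t$. Record $\langle\alpha\rangle\bigwedge_{t'}\varphi_{s',t'}$ for $(s,t)$. Delete $(t,s)$ too, recording the negation.

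Each pair is deleted at most once, and each new formula refers only to earlier ones. The time and the shared size of the formulas are therefore $N^{O(n)}$.

**Hardness.** Strong bisimilarity of finite labelled 1-safe Petri nets is EXPTIME-hard [JM]. We translate each net into a network in polynomial time.

Represent an initially empty place $p$ by the thread

$$\mathsf{rec}\,Y.\bigl(\bar z_p.Y+f_p.\mathsf{rec}\,Y'.(\bar o_p.Y'+f_p.Y)\bigr).$$

For an initially marked place, exchange $z_p$ and $o_p$. Thus $z_p$ reports that the place is empty, $o_p$ reports that it is marked, and $f_p$ flips it. Add the controller

$$[\![\mathsf{rec}\,Y.(\mathit{done}.\mathsf{co}+\textstyle\sum_t\tau.K_t)\rhd\mathbf 0]\!],$$

where $\mathit{done}$ is a new action and $t$ ranges over the net's transitions.

The term $K_t$ tests each input place $p$ of $t$ in turn, using $z_p.Y+o_p.(\cdots)$. It ends with $\tau.Y+a.\bar f_{p_1}.\cdots.\bar f_{p_s}.Y$, where $a$ is the label of $t$ and $p_1,\dots,p_s$ are the places whose marking $t$ changes. Restrict all place channels.

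Call a state *active* if the controller has neither aborted nor performed $\mathit{done}$. Its marking is the one obtained after any pending flips. An active state with marking $M$ behaves as follows.

* Its silent steps either preserve $M$ or abort, and an abort is always available.
* Its real weak $a$-transitions to active states reach exactly the markings $M'$ with $M\xrightarrow aM'$.
* It can weakly perform $\mathit{done}$, after which it can either commit or abort.

After $\mathit{done}$ or an abort, there are no further real visible steps. All real actions belong to the controller's single transaction.

Relate states with equal valuations if both are active with bisimilar markings, if both are waiting after $\mathit{done}$, or if both have finished. The description above shows that this is a weak bisimulation, for any $X$. By Theorem 1(a), bisimilar nets give equivalent networks.

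Conversely, non-bisimilar finite-state nets are distinguished by an ordinary Hennessy–Milner formula. Translate it by preserving Boolean connectives and putting

$$(\langle a\rangle\varphi)^\circ=\langle x(a)\rangle\bigl(\langle\mathit{done}\rangle\mathsf{Hasco}(x)\wedge\varphi^\circ\bigr).$$

The added conjunct says exactly that the $a$-step was real and that the resulting state is active. By induction, an active state satisfies $\varphi^\circ$ iff its marking satisfies $\varphi$. So non-bisimilar nets give inequivalent networks. ∎
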